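\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\area}{\mathcal A}
\newcommand{\rilarea}{\overline{\mathcal A}}
\newcommand{\gap}{\mathcal G}
\newcommand{\net}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Suno}{{\mathbb S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{{\rm flat},\alpha}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Lip}{Lip}

\title{The exact relaxed area of $\Suno$-valued Sobolev maps:\\
networks of Plateau problems and optimal bounds}
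\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $L^1$-relaxed area of the graph of a map $u\in W^{1,1}(\Om;\Suno)$ on a bounded Lipschitz domain $\Om\subset\R^2$. Its singular part is continuous in the strong $W^{1,1}$ topology. On a dense class of maps with finitely many vortices, it equals the infimum, over planar networks, of the total area of a system of coupled disc-type Plateau problems. Bellettini, Scala and Scianna bounded the singular part from above by a flat norm of $\Det(\nabla u)$. We show that it is always at least $0.9536\ldots$ times that norm, and that this constant is optimal. We also find the optimal separation of the vortices which forces equality in their bound, and we prove that the singular part is not a function of $\Det(\nabla u)$.
\end{abstract}

\noindent {\bf AMS (MOS) 2020 Subject Classification:} 49J45, 49Q05, 49Q15, 28A75.

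\section{Introduction}
Let $\Om\subset\R^2$ be a bounded connected open set with Lipschitz boundary. For $v\in W^{1,1}_{\rm loc}(\Om;\R^2)$ and a Borel set $E\subseteq\Om$, put $Jv:=\det\nabla v$ and
$$
\area(v,E):=\int_E\sqrt{1+|\nabla v|^2+|Jv|^2}\,dx .
$$
The relaxed area of the graph of $u\in L^1(\Om;\R^2)$ is
\begin{equation}\label{eq:relax}
\rilarea(u,\Om):=\inf\Big\{\liminf_{k\to+\infty}\area(v_k,\Om):\ v_k\in C^1(\Om;\R^2),\ v_k\to u\text{ in }L^1(\Om;\R^2)\Big\}.
\end{equation}
Acerbi and Dal Maso \cite{ADM} proved that this functional is not subadditive with respect to the domain, so it has no integral representation. We study it on $W^{1,1}(\Om;\Suno)$, where the unknown is the singular part
$$
\gap(u):=\rilarea(u,\Om)-\int_\Om\sqrt{1+|\nabla u|^2}\,dx\ \geq 0 .
$$
The main theorem of Bellettini, Scala and Scianna \cite[Theorem 1.1]{BSS} is the estimate
\begin{equation}\label{eq:BSS}
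\gap(u)\leq\|\Det(\nabla u)\|_{\fl}<+\infty\qquad\forall u\in W^{1,1}(\Om;\Suno).
\end{equation}
Here $\Det(\nabla u)$ is the distributional Jacobian, $\alpha=\frac12$, and
$$
\|\Lambda\|_{\fl}:=\sup\big\{\langle\Lambda,\varphi\rangle:\ \varphi\in\Lip_0(\Om),\ \|\varphi\|_\infty\leq1,\ \|\nabla\varphi\|_\infty\leq2\big\},
$$
where $\Lip_0(\Om)$ consists of the Lipschitz functions that vanish on $\partial\Om$.

Few exact values are known. For the vortex map $u_V(x)=x/|x|$ on the disc $B_r=B_r(0)$, one has $\gap(u_V)=\pi$ when $r$ is large \cite{ADM}. Bellettini, Elshorbagy and Scala \cite{BES1,BES2,BES3} found $\gap(u_V)$ for every $r$; for small $r$ it is half the area of a catenoid-like surface forced to contain a segment. Their lower bound rests on a symmetrization, as does the one for the symmetric triple junction \cite{S}. The recent paper \cite{MS} still lists these two maps as the only nontrivial ones whose relaxed area has been computed. More is known if $L^1$ convergence is replaced by strict convergence in $BV$ \cite{BCS,BCS2,CM,MS}, but that gives a different functional, in which the vortices do not interact.

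Our first result replaces \eqref{eq:BSS} by an equality, with no symmetry assumption on $u$ or $\Om$. Identify $\R^2$ with $\mathbb C$, and let $\cR(\Om)$ be the class of maps
\begin{equation}\label{eq:classR}
u(x)=u_0(x)\prod_{a\in A}\Big(\frac{x-a}{|x-a|}\Big)^{d_a},
\end{equation}
where $u_0\in\Lip(\overline\Om;\Suno)$, the set $A\subset\Om$ of \emph{poles} is finite, and $d_a\in\mathbb Z\setminus\{0\}$. This class is dense in $W^{1,1}(\Om;\Suno)$.

Given $u\in\cR(\Om)$, take a finite graph in $\overline\Om$ with straight edges, whose vertices include the poles, and attach a loop in the target plane to each end of each edge. Each edge then determines a closed curve in $\R^3$, made of its two loops and of the graph of $u$ over the edge, travelled back and forth. Each vertex in $\Om$ determines a closed curve in $\R^2$, made of the adjacent loops and of the limit values of $u$ around the vertex. Add up the least areas of discs spanning these curves, and let $\net(u)$ be the infimum of the sum over all choices. The precise definition is in Section \ref{sec:networks}.

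\begin{theorem}\label{teo:main}
For every $u\in\cR(\Om)$,
\begin{equation}\label{eq:main}
\rilarea(u,\Om)=\int_\Om\sqrt{1+|\nabla u|^2}\,dx+\net(u).
\end{equation}
Moreover, $\net$ has a unique strongly continuous extension to $W^{1,1}(\Om;\Suno)$, and with this extension \eqref{eq:main} holds for all $u\in W^{1,1}(\Om;\Suno)$.
\end{theorem}

Estimate \eqref{eq:BSS} corresponds to using only flat discs and round cylinders. A single radial edge gives the Plateau problem of \cite{BES1,BES2}. We do not claim that the infimum defining $\net(u)$ is attained.

Our second result gives explicit bounds. For $\ell\geq0$ set
\begin{equation}\label{eq:c}
c(\ell):=\min_{0\leq s\leq1}\Big\{s\ell+2\int_s^1\sqrt{\rho^2-s^2}\,d\rho\Big\}.
\end{equation}
Geometrically, $2\pi c(\ell)$ is the area of the best surface of revolution, a catenoid or a pair of discs, spanning two coaxial unit circles at distance $\ell$. The function $c$ is concave and nondecreasing, and $0\le c(\ell)\leq\min\{\ell,1\}$. Put
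$$
\kappa:=c(1)\approx0.9536,\qquad \ell_0:=\min\{\ell:c(\ell)=1\}\approx1.0554 .
$$
Let $\|\Lambda\|_{\rm cat}$ be the supremum of $\langle\Lambda,\varphi\rangle$ over all $\varphi\in\Lip_0(\Om)$ such that
\begin{equation}\label{eq:cat}
|\varphi(x)-\varphi(y)|\leq2c(|x-y|),\qquad|\varphi(x)|\leq c\big(2d(x,\partial\Om)\big)\qquad\forall x,y\in\Om .
\end{equation}

\begin{theorem}\label{teo:bounds}
For every $u\in W^{1,1}(\Om;\Suno)$,
\begin{equation}\label{eq:bounds}
\kappa\,\|\Det(\nabla u)\|_{\fl}\leq\|\Det(\nabla u)\|_{\rm cat}\leq\gap(u)\leq\|\Det(\nabla u)\|_{\fl}.
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] Suppose $\Det(\nabla u)=\pi\sum_{a\in A}d_a\delta_a$ with $A$ finite. If $d(a,\partial\Om)\geq\ell_0/2$ for all $a\in A$, and $|a-b|\geq\ell_0$ whenever $d_ad_b<0$, then $\gap(u)=\pi\sum_{a\in A}|d_a|$ and equality holds in \eqref{eq:BSS}.
\item[(ii)] If $u\in\cR(\Om)$ has a pole at distance at most $\frac12$ from $\partial\Om$, or two poles of opposite sign at distance at most $1$, then $\gap(u)<\|\Det(\nabla u)\|_{\fl}$.
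\item[(iii)] As constants independent of $u$ and $\Om$, the number $\kappa$ in \eqref{eq:bounds} cannot be increased, even in the inequality $\kappa\|\Det(\nabla u)\|_{\fl}\le\gap(u)$, and the number $\ell_0$ in {\rm (i)} cannot be decreased.
\end{itemize}
\end{theorem}

The last inequality in \eqref{eq:bounds} is \eqref{eq:BSS}. Statement (i) confirms the expectation, expressed in the introduction of \cite{BSS}, that \eqref{eq:BSS} is an equality for well separated singularities.

The functional $\net$ involves the values of $u$ along the edges, and not only the poles and their degrees. Our last result shows that this cannot be avoided.

\begin{theorem}\label{teo:phase}
Let $\Om=B_r$ and $u_j(x):=e^{2\pi ij|x|}\,x/|x|$ for $j\in\mathbb N$, so that $\Det(\nabla u_j)=\pi\delta_0$. Then
$$
\lim_{j\to+\infty}\gap(u_j)=\min\{2\pi r,\pi\}=\|\pi\delta_0\|_{\fl}.
$$
If $r\leq\frac12$, every $\gap(u_j)$ is strictly smaller than this limit. In particular, $\gap(u)$ is not determined by $\Det(\nabla u)$.
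\end{theorem}

The core of the paper is the lower bound in \eqref{eq:main}. We first change a recovery sequence so that it agrees with $u$ outside thin sets, which converge to a compact set $K$ of finite length. We then cover most of $K$ by squares whose boundaries meet $K$ at most twice. These squares produce the main edges of a network, and the rest of $K$ is collapsed onto vertices.

Several ingredients come from earlier work. The curve attached to an edge generalizes the self-overlapping curve of \cite{BES1,BES2}. Coupled Plateau problems give upper bounds for triple junctions in \cite{BEPS}, and planar Plateau problems at junction points occur in \cite{BCS2}. Minimal discs are turned into recovery sequences in \cite{BPT}. Our grid argument is modelled on the Federer--Fleming deformation theorem \cite{Federer}, and our calibration is a weighted form of the duality for minimal connections \cite{BCL}. The role of the half catenoid as a vertical current of least mass for $u_V$ is pointed out in \cite{BES3}.

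Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:networks} we define $\net$ and prove $\gap\leq\net$. Section \ref{sec:cont} establishes the continuity of the relaxed area, and Section \ref{sec:loc} localizes recovery sequences. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:bounds} and \ref{sec:phase}.

\section{Notation and preliminaries}\label{sec:prelim}
We write $D$ for the closed unit disc, $\Pi:\R^2\to D$ for the nearest point projection, and $|E|$ for the Lebesgue measure of $E$. All paths are Lipschitz. The length of a path $\gamma$ is $L(\gamma)$, its reverse is $\gamma^{-1}$, and concatenations are read from left to right. Subsequences are not relabelled. For $u\in W^{1,1}(\Om;\Suno)$ one has $Ju=0$ a.e., and
\begin{equation}\label{eq:Det}
\langle\Det(\nabla u),\varphi\rangle=-\frac12\int_\Om d\varphi\wedge(u^1du^2-u^2du^1)\qquad\forall\varphi\in\Lip_0(\Om).
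\end{equation}
For fixed $\varphi$, this expression is strongly continuous on $W^{1,1}(\Om;\Suno)$.

\subsection{The relaxed area}
The functional $\rilarea(\cdot,\Om)$ is $L^1$-lower semicontinuous. Locally Lipschitz maps $v_k$ may be used in \eqref{eq:relax}, by mollification with a partition of unity. Composing with $\Pi$ does not increase the area. Hence each $u\in W^{1,1}(\Om;\Suno)$ has a \emph{recovery sequence}: locally Lipschitz maps $v_k:\Om\to D$ with $v_k\to u$ in $L^1$ and $\area(v_k,\Om)\to\rilarea(u,\Om)<+\infty$.

We shall also use that
\begin{equation}\label{eq:inner}
\rilarea(u,\Om)\leq\sup\{\rilarea(u,\Om'):\ \Om'\subset\subset\Om\text{ open}\}.
\end{equation}
Indeed, since $\Om$ is Lipschitz, there is a smooth compactly supported vector field $\xi$ such that the diffeomorphism $\Phi_t={\rm id}+t\xi$ maps $\overline\Om$ into $\Om$ for small $t>0$. A change of variables gives $\rilarea(u\circ\Phi_t,\Om)\leq(1+Ct)\rilarea(u,\Phi_t(\Om))$. Since $u\circ\Phi_t\to u$ in $L^1$, lower semicontinuity yields \eqref{eq:inner}.

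\subsection{The class $\cR(\Om)$}\label{subsec:R}
The class $\cR(\Om)$ is strongly dense in $W^{1,1}(\Om;\Suno)$. To see this, extend a given map to an $\Suno$-valued $W^{1,1}$ map on a larger disc, and approximate it by maps that are smooth off a finite set (see \cite{BZ} and \cite[Section 4]{BSS}). After a small translation, no singular point lies on $\partial\Om$. Near a singular point $a$, such a map equals $\big(\frac{x-a}{|x-a|}\big)^{d}e^{i\psi}$ with $d\in\mathbb Z$ and $\psi\in W^{1,1}$, and it suffices to regularize $\psi$ near $a$.

Let $u$ be as in \eqref{eq:classR}, so that $\Det(\nabla u)=\pi\sum_a d_a\delta_a$, and set $d_a:=0$ for $a\notin A$. The following facts are immediate from \eqref{eq:classR}.
\begin{itemize}
\item On every open segment contained in $\Om\setminus A$, the map $u$ is a Lipschitz path. The length of this path is at most a constant $C_u$ independent of the segment.
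\item For $a\in\Om$, the map $(\rho,\omega)\mapsto u(a+\rho\omega)$, $\omega\in\Suno$, is Lipschitz for small $\rho>0$. Its limit as $\rho\to0^+$ is a map $u_a:\Suno\to\Suno$, equal to a constant times $\omega^{d_a}$.
\end{itemize}

\subsection{The Plateau problem}
For a closed path $\Gamma:\Suno\to\R^n$, not necessarily injective, set
$$
\Pl(\Gamma):=\inf\Big\{\int_D|\partial_1X\wedge\partial_2X|\,dx:\ X\in\Lip(D;\R^n),\ X=\Gamma\text{ on }\Suno\Big\}.
$$
This number does not depend on the orientation of $\Gamma$, and it is unchanged by isometric embeddings of $\R^n$ into $\R^m$. Gluing an annulus to a disc shows the following.
\begin{itemize}
\item[(H)] If $\Gamma$ and $\Gamma'$ are joined by a Lipschitz homotopy of area $h$, then $|\Pl(\Gamma)-\Pl(\Gamma')|\leq h$.
\end{itemize}
In particular, $\Pl(\Gamma)$ is not affected by reparametrizing $\Gamma$, by deleting a subpath $\beta\beta^{-1}$, or by deforming a subpath inside $\Suno$ with fixed endpoints. A closed path of degree $d$ in $\Suno$ has $\Pl=\pi|d|$. The affine homotopy gives
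\begin{equation}\label{eq:unif}
|\Pl(\Gamma)-\Pl(\Gamma')|\leq\|\Gamma-\Gamma'\|_\infty\big(L(\Gamma)+L(\Gamma')\big).
\end{equation}

The next lemma is Rad\'o's classical argument (see \cite[\S7]{Osserman}), followed by a truncation.

\begin{lemma}[\textbf{Graphs over convex sets}]\label{lem:Rado}
Let $P\subset\R^2$ be compact and convex with nonempty interior. Let $g\in\Lip(\partial P;\R^2)$, and let $\Gamma$ be the closed path in $\R^4$ that runs once through the graph of $g$. Then
$$
\inf\{\area(v,P):\ v\in\Lip(P;\R^2),\ v=g\text{ on }\partial P\}=\Pl(\Gamma).
$$
\end{lemma}
\begin{proof}
Since $P$ is bi-Lipschitz equivalent to $D$, the inequality $\geq$ is clear.

For the converse, note that $\Gamma$ is a rectifiable Jordan curve. By Douglas' theorem \cite[Chapter II]{Lawson} there is $X=(X',X'')\in C^0(D;\R^2\times\R^2)$, harmonic in the interior, which maps $\Suno$ homeomorphically onto this curve and has area at most $\Pl(\Gamma)$. The harmonic map $X'$ sends $\Suno$ homeomorphically onto the convex curve $\partial P$. By the Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{Duren}, it is a homeomorphism of $D$ onto $P$ and a diffeomorphism between the interiors. Thus $v:=X''\circ(X')^{-1}$ is continuous on $P$, smooth inside, equal to $g$ on $\partial P$, and $\area(v,P)\leq\Pl(\Gamma)$.

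Extend $g$ to a Lipschitz map on $P$. Fix a smooth $\Phi:\R^2\to\R^2$ with $\Phi(y)=0$ for $|y|\leq1$ and $\Phi(y)=y$ for $|y|\geq2$. The map $v_\eps:=g+\eps\Phi((v-g)/\eps)$ equals $g$ near $\partial P$, so it is Lipschitz. It equals $v$ outside $T_\eps:=\{0<|v-g|<2\eps\}$. Its graph is the image of the graph of $v$ under a map whose Lipschitz constant is bounded independently of $\eps$. Hence $\area(v_\eps,P)\leq\area(v,P)+C\area(v,T_\eps)$, and the last term tends to $0$ with $\eps$.
\end{proof}

\section{A minimization problem on networks}\label{sec:networks}
Throughout this section $u\in\cR(\Om)$ has set of poles $A$.

\begin{Definition}[\textbf{Network}]\label{def:network}
A network $\mathcal N$ for $u$ consists of:
\begin{itemize}
\item a finite set $V$ of vertices, with $A\subseteq V\subset\overline\Om$;
\item a finite, possibly empty, family of edges, which are pairwise disjoint open segments contained in $\Om\setminus V$, with endpoints in $V$;
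\item for each edge $e$ and each endpoint $a$ of $e$, a loop $\gamma_{e,a}$ in $\R^2$ based at $u_e(a):=\lim_{e\ni x\to a}u(x)$.
\end{itemize}
\end{Definition}

For an edge $e=(a,b)$ of length $\ell$, let $\sigma_e(t):=\big(t,u(a+t\frac{b-a}{\ell})\big)$, extended by continuity to $t\in[0,\ell]$. We define the closed path
$$
\Gamma_e:=(0,\gamma_{e,a})\ \sigma_e\ (\ell,\gamma_{e,b})\ \sigma_e^{-1}\qquad\text{in }\R\times\R^2 .
$$
The number $\Pl(\Gamma_e)$ does not depend on the order of $a$ and $b$.

For a vertex $a\in V\cap\Om$, we define a closed path $\Gamma_a$ in $\R^2$ as follows. Follow $u_a(\omega)$ while $\omega$ runs once counterclockwise through $\Suno$, and insert the loop $\gamma_{e,a}$ each time $\omega$ is the direction of an edge $e$ leaving $a$. No curve is attached to the vertices on $\partial\Om$.

\begin{Definition}[\textbf{The functional $\net$}]\label{def:P}
We set
$$
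\Pl(\mathcal N):=\sum_e\Pl(\Gamma_e)+\sum_{a\in V\cap\Om}\Pl(\Gamma_a),\qquad
\net(u):=\inf\{\Pl(\mathcal N):\ \mathcal N\text{ a network for }u\}.
$$
\end{Definition}

For example, the network with $V=A$ and no edges has $\Pl(\mathcal N)=\pi\sum_a|d_a|$.

\begin{Proposition}[\textbf{Upper bound}]\label{prop:upper}
For every $u\in\cR(\Om)$ we have $\gap(u)\leq\net(u)$.
\end{Proposition}
\begin{proof}
Fix a network $\mathcal N$ and an open set $\Om'\subset\subset\Om$. Extend $u_0$ in \eqref{eq:classR} to a Lipschitz $\Suno$-valued map on a neighbourhood of $\overline\Om$. This also extends $u$.

Let $\rho>0$ be small. For $a\in V$, let $P_a$ be the convex set obtained from $\overline B_\rho(a)$ by cutting off, for each edge leaving $a$, the cap determined by the chord of length $2\rho^2$ that crosses this edge orthogonally. For an edge $e$, let $P_e$ be the rectangle whose short sides are the two chords crossing $e$. For small $\rho$, all these cells have disjoint interiors.

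We define a Lipschitz map $g$ on the boundaries of the cells. On the circular arcs and on the long sides of the rectangles, set $g:=u$. Let $[q^-,q^+]$ be the chord crossing $e$ near $a$, oriented counterclockwise around $a$. On it, let $g$ run through the segment from $u(q^-)$ to $u_e(a)$, then the loop $\gamma_{e,a}$, then the segment from $u_e(a)$ to $u(q^+)$.

On the arcs, $|u(a+\rho\omega)-u_a(\omega)|\leq C\rho$. In $P_e$ we have $|\nabla u|\leq C/\rho$, so the values of $u$ at a point of a long side and at its projection on $e$ differ by at most $C\rho$. Moreover, the graphs of $g$ over the boundaries of the cells have lengths bounded independently of $\rho$. Therefore, suitably parametrized, the graph of $g$ over $\partial P_a$ (for $a\in V\cap\Om$, counterclockwise) converges uniformly to $\{a\}\times\Gamma_a$ as $\rho\to0^+$. Likewise, the graph over $\partial P_e$ (clockwise) converges uniformly to an isometric copy of $\Gamma_e$. By \eqref{eq:unif}, the values of $\Pl$ converge as well.

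Use Lemma \ref{lem:Rado}, with error at most $\rho$, to extend $g$ to each $P_e$ and to each $P_a$ with $a\in V\cap\Om$. Projecting onto a fixed disc that contains $\Suno$ and all the loops, we may assume that the extensions are uniformly bounded. Together with $u$ outside the cells, they define a locally Lipschitz map $v_\rho$ on $\Om'$, because for small $\rho$ the cells $P_a$ with $a\in\partial\Om$ do not meet $\Om'$. Then $v_\rho\to u$ in $L^1(\Om';\R^2)$ and
$$
\limsup_{\rho\to0^+}\area(v_\rho,\Om')\leq\area(u,\Om)+\Pl(\mathcal N).
$$
We conclude by \eqref{eq:inner}.
\end{proof}

\section{Continuity of the relaxed area in $W^{1,1}(\Om;\Suno)$}\label{sec:cont}

\begin{Proposition}[\textbf{Strong continuity}]\label{prop:cont}
If $u_j\to u$ strongly in $W^{1,1}(\Om;\Suno)$, then $\rilarea(u_j,\Om)\to\rilarea(u,\Om)$, and hence $\gap(u_j)\to\gap(u)$.
\end{Proposition}
\begin{proof}
By lower semicontinuity, we only need $\limsup_j\rilarea(u_j,\Om)\leq\rilarea(u,\Om)$. We may assume that this upper limit is a limit. Fix $\eta\in(0,\frac14)$.

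\medskip
\textit{Step 1: changing the phase.} Let $(v_k)$ be a recovery sequence for $u$, and set $\tilde v_k:=\Pi(v_k/(1-2\eta))$. Let $\zeta_k:=\zeta(|v_k|)$, where $\zeta=0$ on $[0,1-2\eta]$, $\zeta=1$ on $[1-\eta,1]$, and $\zeta$ is affine in between. Then $\tilde v_k\to u$ and $\zeta_k\to1$ in $L^1$. Along a subsequence, $|\nabla\zeta_k|\,dx$ converges weakly$^*$ to a finite measure $\nu$ on $\overline\Om$.

Let $\varphi\in\Lip(\R^2)$. The maps $\tilde v_k$ and $\tilde v_ke^{i\zeta_k\varphi}$ agree on $\{\zeta_k=0\}$. On $\{\zeta_k>0\}$ both take values in $\Suno$, so both have zero Jacobian there. Hence
$$
\area(\tilde v_ke^{i\zeta_k\varphi},\Om)\leq\area(\tilde v_k,\Om)+\int_\Om|\nabla(\zeta_k\varphi)|\,dx .
$$
Letting $k\to+\infty$ gives
\begin{equation}\label{eq:phase}
\rilarea(ue^{i\varphi},\Om)\leq\frac{\rilarea(u,\Om)}{(1-2\eta)^2}+\int_\Om|\nabla\varphi|\,dx+\int_{\overline\Om}|\varphi|\,d\nu .
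\end{equation}
Write $\nu=\nu'+\nu''$, where $\nu'$ vanishes on $\Hone$-null sets and $\nu''$ is concentrated on an $\Hone$-null Borel set. Choose a compact set $N$ with $\Hone(N)=0$ and $\nu''(\overline\Om\setminus N)<\eta$.

\medskip
\textit{Step 2: approximate liftings.} We claim that there are $\varphi_j\in\Lip(\R^2)$ with
\begin{equation}\label{eq:phij}
|\varphi_j|\leq2\pi,\quad\varphi_j=0\text{ on }N,\quad\|\varphi_j\|_{W^{1,1}(\R^2)}\to0,\quad
\rilarea(u_j,\Om)\leq\rilarea(ue^{i\varphi_j},\Om)+\tfrac1j .
\end{equation}
We use the averaging idea of D\'avila and Ignat \cite{DI}. The maps $g_j:=u_j\bar u$ tend to $1$ in $W^{1,1}$. Fix $j$, and divide the left half of $\Suno$ into $n$ equal open arcs. One of these arcs, $I$, satisfies both
$$
\int_{g_j^{-1}(I)}|\nabla g_j|\,dx\leq\frac2n\int_\Om|\nabla g_j|\,dx\qquad\text{and}\qquad|g_j^{-1}(I)|\leq\frac2n|\Om| .
$$
Let $\psi:\Suno\to[-2\pi,2\pi]$ be the Lipschitz function that is affine on $I$ and, on $\Suno\setminus I$, equals the continuous argument vanishing at $1$. Since $|\psi'|\leq2n$ on $I$, we get
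$$
\|\psi\circ g_j\|_{W^{1,1}(\Om)}\leq C\|g_j-1\|_{W^{1,1}(\Om)},\qquad\|e^{i\psi\circ g_j}-g_j\|_{L^1(\Om)}\leq\frac4n|\Om|,
$$
with $C$ an absolute constant.

Extend $\psi\circ g_j$ to $\R^2$ by a bounded extension operator, truncate it at $\pm2\pi$, and mollify it. Then multiply it by $1-\chi$, where $\chi\in\Lip(\R^2;[0,1])$ equals $1$ on $N$. Since $N$ is covered by finitely many discs whose radii have arbitrarily small sum, $\|\chi\|_{W^{1,1}}$ can be taken arbitrarily small. In this way we obtain $\varphi_j$ satisfying the first two conditions in \eqref{eq:phij}, with $\|\varphi_j\|_{W^{1,1}}\leq C(\Om)\|g_j-1\|_{W^{1,1}}+1/j$, and with $ue^{i\varphi_j}$ as close to $u_j$ in $L^1$ as we wish. The last condition in \eqref{eq:phij} then follows from lower semicontinuity at $u_j$.

\medskip
\textit{Step 3: conclusion.} Pass to a subsequence with $\sum_j\|\varphi_j\|_{W^{1,1}}<+\infty$. The function $h:=\sum_j|\varphi_j|$ is lower semicontinuous and belongs to $W^{1,1}(\R^2)$. If $h(x)=+\infty$, the averages of $h$ on $B_\rho(x)$ diverge as $\rho\to0^+$. For a $BV$ function this happens only on an $\Hone$-null set \cite[Section 3.7]{AFP}. Hence $\varphi_j\to0$ $\Hone$-a.e., and $\int|\varphi_j|\,d\nu'\to0$ by dominated convergence. Now \eqref{eq:phase} and \eqref{eq:phij} yield
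$$
\lim_j\rilarea(u_j,\Om)\leq(1-2\eta)^{-2}\rilarea(u,\Om)+2\pi\eta,
$$
and we let $\eta\to0^+$.
\end{proof}

\section{Localization of recovery sequences}\label{sec:loc}

\begin{Proposition}[\textbf{Concentration on a set of finite length}]\label{prop:loc}
Let $u\in\cR(\Om)$ have set of poles $A\neq\emptyset$, and let $\eta>0$. There exist a compact set $K$ with $A\subseteq K\subset\overline\Om$ and $\Hone(K)<+\infty$, open sets $E_k\subseteq\Om$, and locally Lipschitz maps $w_k:\Om\to D$, such that:
\begin{itemize}
\item[(i)] $w_k=u$ in $\Om\setminus E_k$;
\item[(ii)] $|E_k|\to0$ and $\sup_{x\in E_k}d(x,K)\to0$;
\item[(iii)] $\limsup_k\area(w_k,E_k)\leq\gap(u)+\eta$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $(v_k)$ be a recovery sequence and let $\eps\in(0,\frac16)$. Set
$$
\chi_k:=(3-k\,d(\cdot,A))^+,\qquad f_k:=\max\{|v_k-u|,\chi_k\},\qquad g_k:=|\nabla v_k|+|\nabla u|+|\nabla\chi_k| .
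$$
Since $f_k=\chi_k$ near $A$, the function $f_k$ is locally Lipschitz in $\Om$. Moreover $f_k\to0$ in $L^1$, $|\nabla f_k|\leq g_k$, and $(g_k)$ is bounded in $L^1$. Apply the pigeonhole principle to a large finite number of disjoint dyadic intervals. It gives $\sigma\in(0,\eps)$ and a subsequence such that
$$
\int_{T_k}g_k\,dx\leq\eps,\qquad\text{where }T_k:=\{\sigma<f_k<2\sigma\}.
$$
Let $\zeta=0$ on $[0,\sigma]$, $\zeta=1$ on $[2\sigma,+\infty)$, and let $\zeta$ be affine in between. In Steps 1 and 2, $C$ denotes absolute constants.

\medskip
\textit{Step 1: the area of $v_k$ far from $u$.} The maps $z_k:=u+(1-\zeta(f_k))(v_k-u)$ tend to $u$ in $L^1$. They equal $v_k$ on $\{f_k\leq\sigma\}$ and $u$ on $\{f_k\geq2\sigma\}$, and $|\nabla z_k|\leq Cg_k$ on $T_k$. The convex functional $\int_\Om\sqrt{1+|\nabla z|^2}\,dx$ is $L^1$-lower semicontinuous on $W^{1,1}$, and $|\{f_k>\sigma\}|\to0$. Hence
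$\area(u,\Om)\leq\liminf_k\area(v_k,\{f_k\leq\sigma\})+C\eps$, that is,
\begin{equation}\label{eq:far}
\limsup_k\area(v_k,\{f_k>\sigma\})\leq\gap(u)+C\eps .
\end{equation}

\medskip
\textit{Step 2: interpolation inside $\Suno$.} Let $\tilde v_k:=\Pi(v_k/(1-3\sigma))$. The open set $\{f_k<3\sigma\}$ does not meet $A$. On this set $\tilde v_k=v_k/|v_k|=ue^{i\varphi_k}$, where $\varphi_k$ is locally Lipschitz, $|\varphi_k|\leq C\sigma$ and $|\nabla\varphi_k|\leq Cg_k$. Define
$$
\hat w_k:=ue^{i\zeta(f_k)\varphi_k}\ \text{ on }\{f_k<3\sigma\},\qquad\hat w_k:=\tilde v_k\ \text{ on }\{f_k>2\sigma\}.
$$
This is a locally Lipschitz map from $\Om$ to $D$, equal to $u$ on $\{f_k\leq\sigma\}$. On $T_k$ we have $J\hat w_k=0$ and $|\nabla\hat w_k|\leq Cg_k$. Since $|\{f_k>\sigma/2\}|\to0$, \eqref{eq:far} gives
$$
\limsup_k\area(\hat w_k,\{f_k>\sigma/2\})\leq\frac{\gap(u)+C\eps}{(1-3\eps)^2}+C\eps .
$$
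We fix $\eps$ so small that the right-hand side is at most $\gap(u)+\eta$.

By the coarea formula there are $t_k\in(\sigma/2,\sigma)$ with $\sup_k\Hone(\{f_k=t_k\})<+\infty$. For $a\in A$, let $E_{k,a}$ be the connected component of $\{f_k>t_k\}$ that contains $a$, and let $E_k:=\bigcup_{a\in A}E_{k,a}$. Set $w_k:=\hat w_k$ in $E_k$ and $w_k:=u$ elsewhere. This map is locally Lipschitz, because $A\subset E_k$ and $\hat w_k=u$ near $\Om\cap\partial E_k$. Properties (i) and (iii) hold, and $|E_k|\to0$.

\medskip
\textit{Step 3: the limit set.} Along a subsequence, each $\overline{E_{k,a}}$ converges in the Hausdorff distance to a compact set $K_a\ni a$. Then (ii) holds with $K:=\bigcup_aK_a$, and it remains to bound $\Hone(K_a)$. Since $\partial E_{k,a}\subseteq\partial\Om\cup\{f_k=t_k\}$, there is $M$ such that $\Hone(\partial E_{k,a})\leq M$ for all $k$.

Assume that $K_a$ is not a point. Let $x\in K_a$ and $0<s_0<r<\frac12{\rm diam}\,K_a$. For large $k$, the connected set $E_{k,a}$ meets every circle $\partial B_s(x)$ with $s\in(s_0,r)$. Those $s$ for which the whole circle lies in $E_{k,a}$ form a set of measure at most $|E_k|/(2\pi s_0)$. All the other circles meet $\partial E_{k,a}$. Letting $k\to+\infty$ and then $s_0\to0^+$, we obtain
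$$
\liminf_k\Hone(\partial E_{k,a}\cap B_r(x))\geq r .
$$
So a disjoint family of discs of radius $r$ centred on $K_a$ has at most $M/r$ members. Doubling the radii in a maximal family gives a cover of $K_a$. Letting $r\to0^+$, we conclude that $\Hone(K_a)\leq4M$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:main}
We use three standard facts about a Borel set $K\subset\R^2$ with $\Hone(K)<+\infty$ and about coverings; see \cite[2.10.25, 2.10.19, 2.8.15]{Federer}.
\begin{itemize}
\item If $f:\R^2\to\R$ is $1$-Lipschitz, then $\int_\R\#(K\cap f^{-1}(s))\,ds\leq\Hone(K)$.
\item For $\Hone$-a.e. $x\in K$ one has $\limsup_{r\to0^+}\Hone(K\cap \overline B_r(x))/(2r)\leq1$.
\item The Vitali--Besicovitch covering theorem holds for the closed squares $Q_s(x):=x+[-s,s]^2$.
\end{itemize}

\begin{theorem}\label{teo:lower}
For every $u\in\cR(\Om)$ we have $\net(u)\leq\gap(u)$.
\end{theorem}
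\begin{proof}
If $A=\emptyset$, the empty network gives $\net(u)=0$. Otherwise fix $\eta>0$, and take $K$, $E_k$, $w_k$ from Proposition \ref{prop:loc}. Along a subsequence, the measures $\mu_k:=\area(w_k,E_k\cap\,\cdot\,)$ converge weakly$^*$ in $\Om$ to a finite measure $\mu$ concentrated on $K\cap\Om$. For Borel sets $B\subseteq\Om$ put $\lambda(B):=\mu(B)+\Hone(K\cap B)$.

At most countably many lines meet $K$ in a set of positive length. We choose the coordinate axes so that none of them is parallel to $(1,1)$ or $(1,-1)$. We call a locally finite family of horizontal and vertical lines \emph{regular} if:
\begin{itemize}
\item[(R1)] each line meets $K\cup\partial\Om$ in a finite set;
\item[(R2)] no crossing point of two lines belongs to $K\cup\partial\Om$;
\item[(R3)] if $\{x_i=t\}$ is one of the lines, then $t$ is not a local maximum or minimum value of the function $x_i$ restricted to $\R^2\setminus\Om$.
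\end{itemize}
Condition (R1) holds for almost every horizontal or vertical line, and (R3) excludes only countably many lines. We write $\partial_\tau$ for the derivative along a line.

\medskip
\textit{Step 1: squares whose boundaries meet $K$ at most twice.}
Decompose $\lambda=\lambda^a+\lambda^s$ with respect to the restriction of $\Hone$ to $K$. Choose a compact set $N$ with $A\subseteq N\subseteq K\cap\Om$, $\Hone(N)=0$ and $\lambda^s(\Om\setminus N)<\eta$. Choose an open set $U$ with $K\cap\Om\subseteq U\subseteq\Om$ and $\area(u,U)<\eta$.

Since $2\sqrt2<3$, for $\Hone$-a.e. $x\in K$ and all small $r>0$ we have
$$
\int_0^r\#(K\cap\partial Q_s(x))\,ds\leq\Hone\big(K\cap\overline B_{\sqrt2r}(x)\big)<3r .
$$
So the set $Z_x:=\{s>0:\#(K\cap\partial Q_s(x))\leq2\}$ has positive measure in every interval $(0,r)$. Consequently, the squares $Q_s(x)\subset U\setminus N$ for which $s$ is a density point of $Z_x$ form a fine cover of $\lambda^a$-almost all of $\Om$. Among them we can select finitely many pairwise disjoint squares $Q_i=Q_{s_i}(x^i)$ such that
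\begin{equation}\label{eq:O}
\lambda(O)<2\eta,\qquad\text{where }O:=\Om\setminus\Big(N\cup\bigcup_iQ_i\Big).
\end{equation}

If the $s_i$ are slightly increased, the squares remain disjoint and contained in $U\setminus N$, and \eqref{eq:O} persists. Thus $(s_i)_i$ may be varied in a subset of $\prod_iZ_{x^i}$ of positive measure. Let $G$ be the union of the lines that contain the sides of the squares $Q_i$. For almost every $(s_i)_i$ these lines are regular and miss $N$. (For the corners of the squares, (R2) follows from the choice of the axes. For the other crossing points it follows from $|K\cup\partial\Om|=0$.) By Fubini's theorem and Fatou's lemma, almost every choice also gives $\liminf_k\int_{G\cap E_k}|\partial_\tau w_k|\,d\Hone<+\infty$. We fix such a choice. Then $\#(K\cap\partial Q_i)\leq2$ for all $i$, and there is $M$ such that, along a subsequence,
\begin{equation}\label{eq:M}
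\#(K\cap G)+\int_{G\cap E_k}|\partial_\tau w_k|\,d\Hone\leq M .
\end{equation}

\medskip
\textit{Step 2: a fine grid.}
Fix $\delta\in(0,1)$ such that $\delta M<\eta$, and such that $2\delta$ is smaller than $d(A,\partial\Om)$ and than the distance between any two poles. For $z\in[0,\delta)^2$, let $G_z$ be the union of the lines $\{x_i=t\}$ with $t\in z_i+\delta\mathbb Z$, $i=1,2$. Let $O_m\subset\subset O$ be open sets increasing to the open set $O$, and put
$$
H(z):=\#(K\cap O\cap G_z)+\sup_m\ \liminf_k\int_{G_z\cap O_m\cap E_k}|\partial_\tau w_k|\,d\Hone .
$$
We have $\limsup_k\mu_k(O_m)\leq\mu(O)$ for every $m$. By Fubini's theorem, Fatou's lemma and monotone convergence, the mean value of $\delta H$ on $[0,\delta)^2$ is at most $2\Hone(K\cap O)+2\mu(O)<4\eta$. We fix $z$ such that $\delta H(z)\leq4\eta$ and the lines of $G\cup G_z$ are regular and miss $N$.

We call the squares $Q_i$ \emph{large cells}. The \emph{small cells} are the closed rectangles cut out by $G\cup G_z$ that are not contained in a large cell; they have diameter at most $2\delta$. The cells cover the plane and have disjoint interiors. A cell is \emph{inner} if it is contained in $\Om$. There are finitely many inner cells, and they include the large ones. Each pole lies in the interior of a small inner cell that contains no other pole. By (R2) and (R3), every cell that is not inner has an interior point outside $\Om$.

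A \emph{gate} is a point of $K$ that lies on the boundary of an inner cell. There are finitely many gates, and each lies in $G$ or in $O\cap G_z$. By (R2), each gate belongs to exactly two cells and is a corner of neither. At most one of these two cells is large. The cells and the gates do not depend on $k$.

\medskip
\textit{Step 3: the loops at the gates.}
Below, $o(1)$ refers to $k\to+\infty$. For each gate $b$, take an open segment $I_b$, depending on $k$, centred at $b$ and contained in the line of $G\cup G_z$ through $b$. By Proposition \ref{prop:loc}(ii), we can choose these segments with length $o(1)$ and so that they cover $E_k\cap\partial P$ for every inner cell $P$. For large $k$ their closures are disjoint, and $w_k=u$ at their endpoints.

Let $P$ be one of the two cells containing $b$. Let $b^-,b^+$ be the endpoints of $I_b$, in the counterclockwise order of $\partial P$. Define the loop
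$$
\gamma_{P,b}:=u|_{[b,b^-]}\ \,w_k|_{[b^-,b^+]}\ \,u|_{[b^+,b]},
$$
which is based at $u(b)$. The two cells at $b$ give mutually reverse loops. Their common length $L_b$ is at most $\int_{I_b\cap E_k}|\partial_\tau w_k|\,d\Hone+o(1)$. The gates in $O$ all lie in a single set $O_m$. Hence, by \eqref{eq:M} and the choice of $\delta$ and $z$, along a further subsequence
\begin{equation}\label{eq:gates}
\delta\sum_{b\text{ gate}}(1+L_b)\leq6\eta .
\end{equation}

For an inner cell $P$, let $\Gamma_P$ be the closed path in $\R^4$ that follows the graph of $u$ over $\partial P$ counterclockwise and runs through $\{b\}\times\gamma_{P,b}$ at each gate $b\in\partial P$. Let $\Gamma_P''$ be its projection on the target plane. Suitably parametrized, $\Gamma_P$ and the graph of $w_k$ over $\partial P$ are at uniform distance $o(1)$, and their lengths are bounded in $k$. The map $w_k$ is Lipschitz on $P$, and $Jw_k=0$ a.e. outside $E_k$. So \eqref{eq:unif} gives
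\begin{align}
\Pl(\Gamma_P)&\leq\area(w_k,P)+o(1)\leq\mu_k(P)+\area(u,P)+o(1),\label{eq:cell4}\\
\Pl(\Gamma_P'')&\leq\int_P|Jw_k|\,dx+o(1)\leq\mu_k(P)+o(1).\label{eq:cell2}
\end{align}

\medskip
\textit{Step 4: the network.}
We build a network $\mathcal N_k$ cell by cell. All gates are vertices. Whenever a cell $P$ contributes an edge $e$ ending at a gate $b$, we set $\gamma_{e,b}:=\gamma_{P,b}^{-1}$.

\smallskip
(a) \emph{Small inner cells.} Let $p$ be the pole in $P$ if there is one, and any interior point of $P$ otherwise. We add the vertex $p$ and, for each gate $b\in\partial P$, the edge $e=(p,b)$. Let $\beta_b$ be the path described by $u$ along $e$, from $p$ to $b$, and set
$$
\gamma_{e,p}:=\beta_b\,\gamma_{P,b}\,\beta_b^{-1}.
$$
The projection of $\Gamma_e$ on $\{0\}\times\R^2$ is $\beta_b\gamma_{P,b}\beta_b^{-1}\beta_b\gamma_{P,b}^{-1}\beta_b^{-1}$, for which $\Pl=0$. This projection is within $2\delta$ of $\Gamma_e$, and $L(\beta_b)\leq C_u$. By \eqref{eq:unif},
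\begin{equation}\label{eq:short}
\Pl(\Gamma_e)\leq C\delta(1+L_b),
\end{equation}
where $C$ depends only on $C_u$.

Next consider $\Gamma_p$. Between the loops $\gamma_{P,b}$ and $\gamma_{P,b'}$ of two cyclically consecutive gates, it consists of $\beta_b^{-1}$, an arc of $u_p$, and $\beta_{b'}$. The Lipschitz map $(s,x)\mapsto u(p+s(x-p))$, defined on $(0,1]\times\partial P$, deforms this path inside $\Suno$, with fixed endpoints, into the restriction of $u$ to the arc of $\partial P$ from $b$ to $b'$. If $P$ has no gates, the same map deforms $u_p$ into $u|_{\partial P}$. By (H) and \eqref{eq:cell2},
\begin{equation}\label{eq:centre}
\Pl(\Gamma_p)=\Pl(\Gamma_P'')\leq\mu_k(P)+o(1).
\end{equation}

(b) \emph{Cells that are not inner.} Choose an interior point $p\notin\Om$ of $P$. For each gate $b\in\partial P$, let $p_b$ be the first point of $\partial\Om$ on the segment from $b$ to $p$. We add the vertex $p_b$ and the edge $(p_b,b)$, with loops defined as in (a). Estimate \eqref{eq:short} holds again. The vertex $p_b$ does not contribute to $\Pl(\mathcal N_k)$.

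\smallskip
(c) \emph{Large cells with two gates $a,b$.} We add the edge $e=(a,b)$. It splits $P$ into two convex sets, one of which may be degenerate. Since $u$ is Lipschitz on $P$, we can slide the two arcs of $\Gamma_P$ along the graph of $u$ until both lie over $e$. This homotopy has area at most $\area(u,P)$. The resulting path is an isometric copy of
$$
(0,\gamma_{P,a})\,\sigma_e\,(|b-a|,\gamma_{P,b})\,\sigma_e^{-1},
$$
which is $\Gamma_e^{-1}$ up to the choice of the starting point. By (H) and \eqref{eq:cell4},
\begin{equation}\label{eq:long}
\Pl(\Gamma_e)\leq\mu_k(P)+2\area(u,P)+o(1).
\end{equation}

(d) \emph{Large cells with at most one gate} contribute no edge.

\smallskip
The edges in (a) and (b) lie in the interiors of the small cells, on distinct rays from $p$. Each edge in (c) lies in its own large cell. So the edges are pairwise disjoint and contain no vertex, and $\mathcal N_k$ is a network for $u$.

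It remains to estimate $\Pl(\Gamma_b)$ for a gate $b$. Note that $u_b$ is constant. If both cells at $b$ contribute an edge, then $\Gamma_b$ is a loop followed by its reverse, and $\Pl(\Gamma_b)=0$. Otherwise $b$ is the only gate of a large cell $P$, and $\Gamma_b=\gamma_{P,b}$. In this case $u|_{\partial P}$ is null-homotopic in $\Suno$, so
\begin{equation}\label{eq:leaf}
\Pl(\Gamma_b)=\Pl(\Gamma_P'')\leq\mu_k(P)+o(1).
\end{equation}

Each inner cell occurs at most once in \eqref{eq:centre}, \eqref{eq:long} and \eqref{eq:leaf} together, and $\mu_k$ does not charge the boundaries of the cells. Each gate occurs at most twice in \eqref{eq:short}. Summing, and using \eqref{eq:gates} and $\bigcup_iQ_i\subset U$, we obtain
$$
\net(u)\leq\Pl(\mathcal N_k)\leq\mu_k(\Om)+2\eta+12C\eta+o(1).
$$
By Proposition \ref{prop:loc}(iii), $\net(u)\leq\gap(u)+(3+12C)\eta$. Since $C$ does not depend on $\eta$, the theorem follows.
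\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:upper} and Theorem \ref{teo:lower}, $\net=\gap$ on $\cR(\Om)$. This class is dense in $W^{1,1}(\Om;\Suno)$, and $\gap$ is continuous by Proposition \ref{prop:cont}. Hence $\gap$ is the unique continuous extension of $\net$.
\end{proof}

\section{Proof of Theorem \ref{teo:bounds}}\label{sec:bounds}

\begin{Proposition}[\textbf{Calibration}]\label{prop:cal}
For every $u\in W^{1,1}(\Om;\Suno)$ we have $\|\Det(\nabla u)\|_{\rm cat}\leq\gap(u)$.
\end{Proposition}
\begin{proof}
Fix $\varphi$ satisfying \eqref{eq:cat}. We must show that $\langle\Det(\nabla u),\varphi\rangle\leq\gap(u)$. Both sides are continuous in $u$, so we may assume that $u\in\cR(\Om)$. We may also assume that $u$ has at least one pole.

On $\R^2\times[0,1]$, let $\mathsf d$ be the pseudodistance induced by the weighted length $\int\rho\sqrt{|\dot x|^2+\dot\rho^2}$. Along a path on which the minimum of $\rho$ is $s$, the Cauchy--Schwarz inequality gives
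\begin{equation}\label{eq:CS}
\rho\sqrt{|\dot x|^2+\dot\rho^2}\geq s|\dot x|+\sqrt{\rho^2-s^2}\,|\dot\rho| .
\end{equation}
Let $Z:=(\R^2\times\{0\})\cup((\R^2\setminus\Om)\times[0,1])$. Integrating \eqref{eq:CS} and recalling \eqref{eq:c}, we find
$$
\mathsf d((x,1),(y,1))\geq c(|x-y|),\qquad\mathsf d((x,1),Z)\geq\tfrac12c\big(2d(x,\partial\Om)\big)\qquad\forall x,y\in\Om .
$$
So the function equal to $\varphi/2$ on $\Om\times\{1\}$ and to $0$ on $Z$ is $1$-Lipschitz for $\mathsf d$. Extend it to a function $f$ on $\R^2\times[0,1]$ with the same property. For $\eps>0$, the function $f_\eps:={\rm sgn}(f)(|f|-\eps)^+$ is again $1$-Lipschitz for $\mathsf d$. Since $\mathsf d$ is at most the Euclidean distance, $f_\eps$ vanishes in the Euclidean $\eps$-neighbourhood of $Z$. Put $\varphi_\eps:=2f_\eps(\cdot,1)$.

Take $w_k,E_k$ from Proposition \ref{prop:loc}. On the open set $\{w_k\neq0\}$ write locally $w_k=\rho e^{i\theta}$. The form $d\theta$ is well defined, closed and locally bounded on this set. The function $F(x):=f_\eps(x,|w_k(x)|)$ is Lipschitz and has compact support in it. Therefore
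\begin{equation}\label{eq:Stokes}
\int_{\{w_k\neq0\}}dF\wedge d\theta=0 .
\end{equation}
At almost every point, if $\tau$ is a unit vector orthogonal to $\nabla\theta$, then
$$
|dF\wedge d\theta|=|\nabla\theta|\,|\partial_\tau F|\leq\rho|\nabla\theta|\sqrt{1+(\partial_\tau\rho)^2}=\sqrt{\rho^2|\nabla\theta|^2+|Jw_k|^2}\leq\sqrt{|\nabla w_k|^2+|Jw_k|^2}.
$$
Almost everywhere outside $E_k$ we have $dF\wedge d\theta=\frac12d\varphi_\eps\wedge(u^1du^2-u^2du^1)$. Thus \eqref{eq:Det} and \eqref{eq:Stokes} give
$$
\langle\Det(\nabla u),\varphi_\eps\rangle\leq\area(w_k,E_k)+\int_{E_k}|\nabla u|\,dx .
$$
Let $k\to+\infty$, then $\eta\to0^+$, and finally $\eps\to0^+$. The last limit is justified because $\Det(\nabla u)$ is a finite measure and $\varphi_\eps\to\varphi$ uniformly.
\end{proof}

\begin{Proposition}[\textbf{Vortices of high degree}]\label{prop:high}
Let $\Om=B_r$ with $2r<\ell_0$, and let $u(x)=(x/|x|)^d$ with $d\geq1$. Then
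$$
\pi d\,c(2r)\leq\gap(u)\leq\pi d\,c(2r)+2r .
$$
\end{Proposition}
\begin{proof}
The function $c$ is nondecreasing and subadditive, so $x\mapsto c(2d(x,\partial\Om))$ satisfies \eqref{eq:cat}. Proposition \ref{prop:cal} then gives the lower bound.

For $\ell=2r$, the expression minimized in \eqref{eq:c} has derivative $2r-2s\,{\rm arccosh}(1/s)$, which is positive at $s=1$. Its value at $s=0$ is $1>c(2r)$. So the minimum is attained at some $s\in(0,1)$ with $s\cosh(r/s)=1$. The function $\rho(t):=s\cosh((r-t)/s)$ decreases from $1$ to $s$ on $[0,r]$, and it gives equality in \eqref{eq:CS}. Hence the half catenoid with profile $\rho$ has area $\pi c(2r)$.

Let $\gamma^t$ be the loop that goes from $1$ to $\rho(t)$ along the real axis, turns $d$ times clockwise around the circle of radius $\rho(t)$, and returns to $1$ along the real axis. Consider the network with one edge $e$, joining $0$ to $b=(r,0)$, and with $\gamma_{e,0}:=\gamma^0$ and $\gamma_{e,b}:=(\gamma^r)^{-1}$. The path $\Gamma_0$ lies in $\Suno$ and has degree zero, so $\Pl(\Gamma_0)=0$. The path $\Gamma_e$ is spanned by $(t,\tau)\mapsto(t,\gamma^t(\tau))$, whose area is $\pi d\,c(2r)+2\int_0^r(1-\rho)\,dt$. We conclude by Proposition \ref{prop:upper}.
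\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:bounds}]
By concavity and monotonicity, $c(\ell)\geq\kappa\min\{\ell,1\}$. If $\varphi$ is admissible for $\|\cdot\|_{\fl}$, its extension by zero is $2$-Lipschitz on $\R^2$. Hence
$$
|\varphi(x)-\varphi(y)|\leq2\min\{|x-y|,1\},\qquad|\varphi(x)|\leq\min\{2d(x,\partial\Om),1\},
$$
and $\kappa\varphi$ satisfies \eqref{eq:cat}. This proves the first inequality in \eqref{eq:bounds}. The other two are Proposition \ref{prop:cal} and \eqref{eq:BSS}.

\medskip
(i) By assumption, the function $a\mapsto{\rm sgn}\,d_a$, defined at the points with $d_a\ne0$, is $1$-Lipschitz for the distance $2c(|x-y|)$. Extend it to $\Om$ with the same property, and truncate it between $\pm c(2d(x,\partial\Om))$. The result satisfies \eqref{eq:cat} and still equals ${\rm sgn}\,d_a$ at each such $a$. Hence
$$
\|\Det(\nabla u)\|_{\rm cat}\geq\pi\sum_a|d_a|\geq\|\Det(\nabla u)\|_{\fl},
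$$
and (i) follows from \eqref{eq:bounds}.

\medskip
(ii) Let $\Lambda:=\sum_ad_a\delta_a$. By \cite[Section 3]{BSS},
$$
\|\Lambda\|_{\fl}=\min\{|R|+2|S|:\ \Lambda=R+\partial S\text{ in }\Om\}.
$$
Here $|\cdot|$ is the mass, $R$ is a finite integer combination of Dirac masses in $\Om$, and $S$ is a finite sum of oriented open segments contained in $\Om$.

Under our assumption there is a minimizer with $S\neq0$. Indeed, suppose that $(\Lambda,0)$ is minimizing. If a pole is within distance $\frac12$ of $\partial\Om$, joining it to a nearest boundary point does not increase the cost. Otherwise, the segment between two poles of opposite sign at distance at most $1$ lies in $\Om$, and using it does not increase the cost.

Subdivide this $S$ into disjoint oriented edges $e=(a,b)$, with multiplicities $m_e\geq1$ and lengths $\ell_e$, so that the vertices include $A$ and the support of $R$. For $s\in[0,1]$ set
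$$
\gamma_{e,a}(s):=u_e(a)e^{2\pi im_es},\qquad\gamma_{e,b}(s):=u_e(b)e^{-2\pi im_es}.
$$
For each vertex $a\in\Om$, the path $\Gamma_a$ lies in $\Suno$ and has degree $(\Lambda-\partial S)(\{a\})=R(\{a\})$. So the vertices contribute $\pi|R|$.

Write $u=e^{i\vartheta(t)}$ along $e$, with $\vartheta$ Lipschitz in the arclength $t$. Fix a nonzero $\psi\geq0$ in $C_c^\infty((0,\ell_e)\times(0,1))$. The path $\Gamma_e$ is spanned by $(t,s)\mapsto(t,\rho e^{i\theta})$, where $\rho:=1-\eps\psi$ and $\theta:=\vartheta(t)+2\pi m_es$. The area element of this surface is
$$
\sqrt{\rho^2\theta_s^2+\rho_s^2+\rho^2(\rho_t\theta_s-\rho_s\theta_t)^2}=2\pi m_e(1-\eps\psi)+O(\eps^2).
$$
Taking $\eps>0$ small gives $\Pl(\Gamma_e)<2\pi m_e\ell_e$. Since there is at least one edge, Proposition \ref{prop:upper} yields $\gap(u)<\pi|R|+2\pi|S|=\|\Det(\nabla u)\|_{\fl}$.

\medskip
(iii) Let $u$ be as in Proposition \ref{prop:high}, with $1\le 2r<\ell_0$. Then $\|\Det(\nabla u)\|_{\fl}=\pi d$, and $\gap(u)/(\pi d)\to c(2r)<1$ as $d\to+\infty$. The choice $r=\frac12$ shows that $\kappa$ is optimal. Taking $2r$ close to $\ell_0$ shows that (i) fails if $\ell_0$ is replaced by any smaller number.
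\end{proof}

\section{On the dependence of the singular part on the phase}\label{sec:phase}
The mechanism behind Theorem \ref{teo:phase} is that the fundamental group of a twice punctured plane is not commutative. The same fact is responsible for the known area gap of the double-eight map; see \cite[Section 6]{S2} and the references there.

\begin{proof}[Proof of Theorem \ref{teo:phase}]
Since $u_j\in\cR(B_r)$, the strict inequality for $r\le\frac12$ is Theorem \ref{teo:bounds}(ii). In view of \eqref{eq:BSS}, it remains to show that $\liminf_j\gap(u_j)\geq\min\{2\pi r,\pi\}$. We pass to a subsequence along which this lower limit is a limit.

Apply Proposition \ref{prop:loc} to each $u_j$. It gives an open set $E_j$ and a locally Lipschitz map $w_j:B_r\to D$, equal to $u_j$ outside $E_j$, with
$$
\area(w_j,E_j)\leq\gap(u_j)+\tfrac1j,\qquad\area(u_j,E_j)\leq\tfrac1j .
$$
In particular,
\begin{equation}\label{eq:wj}
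\|w_j-u_j\|_{L^1}\to0,\qquad\|\nabla(w_j-u_j)\|_{L^1}+\|Jw_j\|_{L^1}\leq C .
\end{equation}

\medskip
\textit{Step 1: winding numbers.} Let $W:=(-1,r)\times\R^2$. For a.e. $(t,y)\in W$ with $t>0$, let $m_j(t,y)$ be $\chi_D(y)$ minus the winding number of $w_j|_{\partial B_t}$ around $y$. For $t\leq0$ set $m_j(t,y):=\chi_D(y)$. Note that $\chi_D$ is the winding number of $u_j|_{\partial B_t}$.

In $(0,r)\times\R^2$, consider the $3$-current with multiplicity $m_j$. By the homotopy formula, its boundary is, up to sign, the difference of the images of $B_r$ under $x\mapsto(|x|,u_j(x))$ and $x\mapsto(|x|,w_j(x))$. The contributions of $B_r\setminus E_j$ cancel, and the map $(x,y)\mapsto(|x|,y)$ is $1$-Lipschitz. Moreover $m_j$ has no jump at $t=0$, because $\|m_j(t,\cdot)-\chi_D\|_{L^1}\leq\int_{B_t}|Jw_j|\,dx$. Hence
$$
|Dm_j|(W)\leq2\pi+\area(w_j,E_j)+\area(u_j,E_j).
$$
Also, $m_j=0$ for $y\notin D$. Along a subsequence, $m_j$ therefore converges in $L^1$ and a.e. to an integer-valued function $m$ with
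\begin{equation}\label{eq:Dm}
|Dm|(W)\leq2\pi+\lim_j\gap(u_j).
\end{equation}

\medskip
\textit{Step 2: $m(t,\cdot)$ is constant on $D$.} Let $n_j:=\lfloor\sqrt j\rfloor$ and $h_j:=n_j/j\to0$. After passing to a subsequence, the following hold for a.e. $(t,y,y')\in(0,r)\times B_1\times B_1$.
\begin{itemize}
\item[(a)] For large $j$, the map $w_j$ omits the values $y$ and $y'$ on the annulus $\{t\leq|x|\leq t+h_j\}$.
\item[(b)] There are $\omega_j\in\Suno$ such that $\max_{t\leq s\leq t+h_j}|w_j(s\omega_j)-u_j(s\omega_j)|\to0$.
\item[(c)] The number of points of $\partial B_t\cup\partial B_{t+h_j}$ that $w_j$ maps into the vertical lines through $y$ and $y'$ has finite lower limit.
\end{itemize}
For (a), the area formula and \eqref{eq:wj} show that the pairs $(t,y)$, $t<r-h_j$, for which $y$ is attained form a set of measure at most $Ch_j$. For (b), the integral of the maximum with respect to $t\,dt\,d\omega$ over $(0,r-h_j)\times\Suno$ is at most $\|w_j-u_j\|_{L^1}+h_j\|\nabla(w_j-u_j)\|_{L^1}$, which tends to $0$. For (c), the integral of the counting function in $(y,y')$ is at most a constant times the sum of the lengths of $w_j$ on the two circles. These lengths have bounded integral in $t$, by \eqref{eq:wj} and because $L(u_j|_{\partial B_t})=2\pi$. Fatou's lemma then gives (c).

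Fix such a triple, with $y$ and $y'$ on different vertical lines, and with $m_j\to m$ at $(t,y)$ and $(t,y')$. The group $\pi_1(\R^2\setminus\{y,y'\},1)$ is free of rank two, and the class $\xi$ of the unit circle belongs to a basis of it.

We have $u_j(t\omega_j)=u_j((t+h_j)\omega_j)=:p_j$. Join $1$ to $p_j$ by a shortest arc of $\Suno$, and join $p_j$ by segments to $w_j(t\omega_j)$ and to $w_j((t+h_j)\omega_j)$. For large $j$, these connecting paths turn $w_j|_{\partial B_t}$ and $w_j|_{\partial B_{t+h_j}}$ into elements $\alpha_j$ and $\beta_j$ of the group. Along the radial segment in (b), the map $u_j$ makes exactly $n_j$ turns. So (a) and (b) give
$$
\beta_j=\xi^{-n_j}\alpha_j\,\xi^{n_j}\qquad\text{for large }j .
$$
The class of a loop can be read from its successive crossings of the upward vertical half-lines issuing from $y$ and $y'$. By (c), the word lengths of $\alpha_j$ and $\beta_j$ are therefore bounded along a subsequence. Along a further subsequence, $\alpha_j$ and $\beta_j$ are constant. Since $n_j\to+\infty$, the element $\alpha_j$ then commutes with a nontrivial power of the basis element $\xi$. In a free group this forces $\alpha_j$ to be a power of $\xi$. Hence its winding numbers around $y$ and $y'$ agree, and $m(t,y)=m(t,y')$.

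\medskip
\textit{Step 3: conclusion.} By Step 2, $m(t,y)=q(t)\chi_D(y)$, where $q\in BV((-1,r);\mathbb Z)$ and $q=1$ on $(-1,0)$. Thus
$$
|Dm|(W)=\pi|Dq|((-1,r))+2\pi\int_{-1}^r|q|\,dt .
$$
If $q$ is constant, the right-hand side equals $2\pi+2\pi r$. Otherwise it is at least $2\pi+\pi$. By \eqref{eq:Dm}, $\lim_j\gap(u_j)\geq\min\{2\pi r,\pi\}$.
\end{proof}

\end{document}
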